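\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\argmin}{argmin}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Bilevel Minimum Spanning Trees and\\ Regular Matroid Bases in Polynomial Time\\ for a Fixed Number of Follower's Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the bilevel minimum spanning tree (BMST) problem, a leader selects some of her edges and a follower, who has his own edges and costs, completes them to a spanning tree. Buchheim, Henke and Hommelsheim proved that BMST is NP-hard and asked whether it becomes tractable when the follower controls a fixed number of edges. We show that it does, for arbitrary rational costs. This follows from a general theorem: for any fixed number of terminals, a cheapest spanning forest that induces a prescribed partition of the terminals can be computed in deterministic polynomial time.

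We extend both results to regular matroids. The exponent of the running time must depend on the number of follower's edges unless FPT$\,=\,$W[1]. For matroids represented over the rationals, two follower's elements already make the problem NP-hard.
\end{abstract}

\section{Introduction}

In a bilevel optimization problem, a leader makes a decision and a follower reacts to it by solving an optimization problem of his own. The leader's cost depends on both decisions, so she has to anticipate his reaction. One of the most basic combinatorial problems of this kind asks the two players to build a spanning tree. The edges of a connected graph~$G=(V,E)$ are partitioned into the leader's edges~$E^\ell$ and the follower's edges~$E^f$, and the players have cost functions $c,d\colon E\to\mathbb{Q}$. The bilevel minimum spanning tree problem is
\begin{equation}\tag{BMST}
\begin{aligned}
\min~& c(X\cup Y)\\
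\text{s.t.}~& X\subseteq E^\ell,\\
& Y\in\argmin\{d(Y')\mid Y'\subseteq E^f,\ X\cup Y'\text{ is a spanning tree of }G\}\;.
\end{aligned}
\end{equation}
The follower breaks ties by a fixed order of preference on~$E^f$. This covers the optimistic and the pessimistic setting.

Buchheim, Henke and Hommelsheim~\cite{bhh} showed that BMST is NP-hard, as conjectured by Shi \emph{et al.}~\cite{shi}. They then studied the case of few follower's edges. In the parameter~$|E^f|$, they obtained a fixed-parameter 2-approximation, and an exact fixed-parameter algorithm for the case that all leader's edges have the same cost. For general costs they conjectured that no exact fixed-parameter algorithm exists, and they gave evidence that the problem might be hard even for constant~$|E^f|$. Deciding this is the first open question in their conclusion. They also asked what happens for bases of other matroids, again with particular interest in a fixed number of follower's elements.

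Behind the first question lies a single-level problem. The follower only sees which ends of his edges the leader has connected, so she has to solve the following \emph{minimum-cost grove} problem; the name grove is used as in~\cite{kw}.

\medskip

(MCG) Given a graph $G=(V,E)$, costs $c\colon E\to\mathbb{Q}$ and disjoint non-empty sets $S_1,\dots,S_s\subseteq V$ of terminals, find a cheapest \emph{grove}, i.e., a spanning forest with exactly $s$ components of which the $i$-th contains~$S_i$, or decide that none exists.

\medskip

For example, a cheapest spanning tree in which the path from $x$ to $y$ traverses a given edge from $u$ to $v$ is obtained from the terminal sets $\{x,u\}$ and $\{v,y\}$.

The existence of a grove can be decided by the graph minor algorithm of Robertson and Seymour~\cite{gm13}. That algorithm deletes vertices that are irrelevant for feasibility, and such vertices may be needed by every cheap solution. The evidence for hardness in~\cite{bhh} is that BMST contains the problem of finding vertex-disjoint Steiner trees, and in particular paths, of minimum total length. For two paths, this special case was solved by the randomized algebraic algorithm of Bj\"orklund and Husfeldt~\cite{bh}. The narrower problem in which each path has to be a shortest path is polynomial for any fixed number of paths~\cite{lochet,bnrz}, even in directed graphs~\cite{amiri,cqw,lrs}. Groves pose a difficulty that none of these path problems has. All remaining vertices must be attached to the paths between the terminals, and the cost of doing so is a minimum spanning tree cost that couples all these paths. The objective is therefore not a sum of edge lengths along the paths.

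Our main result is that MCG can be solved in deterministic polynomial time for every fixed number of terminals (Theorem~\ref{thm:grove}). Hence BMST is polynomial for every fixed number of follower's edges (Theorem~\ref{thm:bmst}). Costs are arbitrary rationals in binary encoding. We extend the result to all regular matroids, where it yields a cheapest independent set whose contraction leaves a prescribed matroid on a fixed number of given elements (Theorem~\ref{thm:regular}). Two simple hardness results show the limits. BMST is W[1]-hard in~$|E^f|$, in line with the conjecture of~\cite{bhh}. The matroid version is NP-hard for rational matrices and $|E^f|=2$. The exponents of our running times are very large, and we make no attempt to optimize them.

The proof uses two results of graph minor theory, the irrelevant vertex theorem and the grid theorem, and it uses them only in the analysis. From them we derive that a system of disjoint paths can be rerouted so as to drop a substantial part of any well-connected weight. An optimum solution therefore has few cheap connections between its parts, at every scale of cost. Linear programming duality turns this into a polynomial family of vertex sets that isolate the parts from each other, and a dynamic program assembles the solution. Several ingredients have precedents. Our treatment of the spanning tree cost uses the moats of Goemans and Williamson~\cite{gw}. The rerouting inside a grid is in the spirit of~\cite{gm22,adler}, and our dual solutions resemble the moving cuts of~\cite{hwz}. Dynamic programming over level sets that a solution crosses only a few times is also the basis of~\cite{lrs}, where the levels are distances from the terminals.

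Section~\ref{sec:red} reduces BMST and MCG to a linkage problem with penalties, and Section~\ref{sec:reroute} proves the rerouting theorem. Sections~\ref{sec:opt} and~\ref{sec:regions} describe the structure of an optimum linkage. The algorithm and the results for graphs follow in Section~\ref{sec:main}, and matroids are treated in Section~\ref{sec:matroid}. Section~\ref{sec:conc} lists open questions.

\section{Reduction to a linkage problem}\label{sec:red}

Graphs are undirected and may have parallel edges. Disjoint always means vertex-disjoint. For a subgraph~$X$ and a vertex set~$C$, let $X[C]$ be the subgraph of~$X$ induced by $V(X)\cap C$. Let $\delta(C)$ be the set of edges with exactly one end in~$C$, and let $\delta_X(C)\coloneqq\delta(C)\cap E(X)$. We write $z^+\coloneqq\max\{z,0\}$. The first step is the enumeration already used in~\cite{bhh}.

\begin{lemma}\label{lem:bmst}
BMST with $k\ge1$ follower's edges reduces to at most $(2k)^{2k}$ instances of MCG with at most $2k$ terminals.
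\end{lemma}
\begin{proof}
Let $V^f$ be the set of ends of the follower's edges. If $X$ is feasible, then every component of the forest $(V,X)$ meets~$V^f$, so $X$ is a grove in $(V,E^\ell)$ for some partition of~$V^f$. This partition determines whether the follower has a response, and which one he chooses. It thus suffices to compute a cheapest grove for every partition.
\end{proof}

A \emph{linkage} is a subgraph whose components are paths, possibly consisting of a single vertex. Its \emph{pattern} is the set of pairs of ends of its paths, and two linkages are \emph{equivalent} if they have the same pattern. A linkage goes \emph{from $A$ to~$B$} if each path has its first vertex in~$A$ and its last vertex in~$B$. The number $\kappa_C(X)$ of components of $X[C]$ is the number of \emph{visits} of a linkage~$X$ to~$C$. Counting the vertex of a trivial path as two ends, we have
\begin{equation}\label{eq:visits}
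2\kappa_C(X)=|\delta_X(C)|+(\text{number of ends of $X$ in $C$})\;.
\end{equation}

A \emph{clustered graph} $\cG=(G,\ell,\cC,p)$ consists of a graph~$G$, lengths $\ell\colon E\to\mathbb{Z}_{\ge0}$, a laminar family~$\cC$ of vertex sets that contains all singletons, and a penalty~$p_C$ for each \emph{cluster} $C\in\cC$. Singletons have penalty~$\infty$, with $0\cdot\infty=0$, and all other penalties are non-negative integers. We require that the edges of length zero form a forest~$T$ on~$V$ and that $T[C]$ is connected for every cluster~$C$. The \emph{cost} of a linkage~$X$ is
\[
\varphi(X)\coloneqq\ell(X)+\sum_{C\in\cC}p_C\,(\kappa_C(X)-1)^+\;.
\]
A path in~$T$ visits every cluster at most once, so it has cost zero. The \emph{clustered linkage} problem is the following.

\medskip

(CL) Given a clustered graph and a pattern, find a cheapest linkage with this pattern, or decide that none exists.

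\begin{lemma}\label{lem:cl}
MCG with $k$ terminals reduces to $(|V|+|E|)^{O(k)}$ instances of CL with at most $2k$ paths, in which distinct equivalent linkages have distinct costs.
\end{lemma}
\begin{proof}
All groves have the same number of edges, so we may assume that the costs are positive integers. We may also assume that $G$ has no loops and that each of its components contains a terminal.

In an optimum grove, let $F_0$ be the union of all paths whose ends are terminals, including the trivial ones. Let $S$ consist of the terminals and the vertices of degree at least three in~$F_0$. Then $|S|\le 2k$, the set $E_0$ of edges of~$F_0$ incident with~$S$ has fewer than $4k$ elements, and $F_0-S$ is a linkage with fewer than $2k$ paths. We enumerate $S$, $E_0$ and the pattern of this linkage, and return the cheapest grove found. Consider the correct choice. For any linkage~$P$ in $G-S$ with this pattern, a cheapest grove containing $E_0\cup P$ is obtained by adding a minimum spanning tree of the graph in which $S\cup V(P)$ is merged into one vertex.

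For $\tau\ge0$, let $G_\tau$ be the spanning subgraph of~$G$ formed by the edges of cost at most~$\tau$. Let $\cC$ consist of the vertex sets of all components of the graphs~$G_\tau$ that avoid~$S$. Let $p_C$ be the length of the interval of values~$\tau$ for which $C$ is a component. By Kruskal's algorithm, the number of added edges of cost greater than~$\tau$ equals the number of components of~$G_\tau$ that avoid $S\cup V(P)$. Integrating over~$\tau$, we see that the grove has cost
\begin{equation}\label{eq:grove}
c(E_0)+c(P)+\sum_{C\in\cC\colon\kappa_C(P)=0}p_C\;.
\end{equation}
For an edge $e=uv$ of $G-S$, define $\ell(e)\coloneqq c(e)-\frac12\sum_{C\colon e\in\delta(C)}p_C$. A set containing $u$ but not~$v$ can be a component of~$G_\tau$ only for $\tau<c(e)$, and symmetrically, so $\ell(e)\ge0$. Fix a minimum spanning forest of~$G$, and let $T$ consist of those of its edges that lie inside a member of~$\cC$. Then each $T[C]$ is connected. The ends of an edge $e\in T$ lie in distinct components of~$G_\tau$ for all $\tau<c(e)$, and these components belong to~$\cC$. Hence $\ell(e)=0$.

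The indicator of $\kappa_C(P)=0$ equals $(\kappa_C(P)-1)^+-\kappa_C(P)+1$. Together with~\eqref{eq:visits}, this shows that \eqref{eq:grove} differs from $\varphi(P)$ by a constant independent of~$P$. The penalties of singletons do not affect $\varphi(P)$ and can now be set to~$\infty$.

Finally, multiply $\ell$ and $p$ by $2^{|E|+2}$ and add $2^i$ to the length of the $i$-th edge outside~$T$. Optimum linkages for the new costs are optimum for the old ones, and $T$ is now the set of edges of length zero. Two equivalent linkages of equal cost agree outside~$T$. Their symmetric difference is then a subgraph of the forest~$T$ with even degrees, so it is empty.
\end{proof}

We will often contract clusters and expand them again. A \emph{flow} is a non-negative combination~$x$ of paths, and its value~$|x|$ is the sum of the coefficients. We extend $\kappa_C$ and all length functions linearly to flows and define $\varphi(x)$ by the same formula as above. Every linkage is a flow.

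Suppose that $V$ is partitioned into clusters, which we then call \emph{blocks}. A cluster not contained in a block is \emph{open}; it is a union of blocks. Put
\[
p^\circ\coloneqq\sum_{C\text{ open}}p_C\;,\qquad
w(e)\coloneqq\ell(e)+\sum_{C\text{ open},\ e\in\delta(C)}p_C\;.
\]
If a linkage visits each block at most once, then contracting the blocks turns it into a linkage with the same number of paths.

\begin{lemma}\label{lem:contract}
Every flow $x$ satisfies $w(x)\le2\varphi(x)+2p^\circ$. Conversely, let $\bar X$ be a linkage with at most $m$ paths in the graph obtained by contracting the blocks. For any choice of end vertices in its end blocks, $\bar X$ can be expanded to a linkage in~$G$ of cost at most $w(\bar X)+mp^\circ$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:visits} and $\kappa_C\le(\kappa_C-1)^++1$. For the second, traverse each block along a path in~$T$. Clusters inside a block are then visited at most once, and an open cluster~$C$ is visited at most $|\delta_{\bar X}(C)|/2+m$ times.
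\end{proof}

\section{Rerouting linkages}\label{sec:reroute}

This section concerns graphs without lengths or clusters. We use two theorems of Robertson and Seymour. The first is the irrelevant vertex theorem; see~\cite{kawo,cgktw} for later proofs and bounds.

\begin{theorem}[\cite{gm13,gm21,gm22}]\label{thm:irrelevant}
For every $k$ there is an integer $g=g(k)\ge2$ such that, in every graph of treewidth at least~$g$, every linkage with at most $k$ paths is equivalent to a linkage that misses some vertex.
\end{theorem}

A \emph{separation} of a graph~$\Gamma$ is a pair $(A,A')$ of edge-disjoint subgraphs with union~$\Gamma$. Its \emph{order} is the size of the \emph{separator} $V(A)\cap V(A')$. A \emph{tangle} of order~$\theta$ is a set~$\cT$ of separations of order less than~$\theta$ that contains $(A,A')$ or $(A',A)$ for each such separation, and in which no first side contains all vertices and no three first sides cover~$\Gamma$. A \emph{model} of a grid consists of disjoint trees, one for each grid vertex, and one connecting edge for each grid edge.

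\begin{theorem}[\cite{gm5,gm10}; see~{\cite[1.1]{msw}}]\label{thm:grid}
For every $t$ there is $\theta(t)$ such that, for every tangle~$\cT$ of order at least~$\theta(t)$, there is a model of the $t\times t$ grid with the following property: if $(A,A')\in\cT$ has order less than~$t$, then $A$ does not contain all vertices of a row of the model.
\end{theorem}

We first observe that a linkage can avoid an entire branch set of a minor.

\begin{lemma}\label{lem:branch}
Given a $g\times g$ grid minor, every linkage with at most $k$ paths is equivalent to a linkage that is disjoint from one of the branch sets.
\end{lemma}
\begin{proof}
We may assume that the graph is connected and, after enlarging the branch sets, that they partition the vertex set. We use induction on the number of vertices. The treewidth is at least~$g$, so some equivalent linkage misses a vertex~$v$. If $\{v\}$ is a branch set, we are done. Otherwise, contract $v$ into a neighbor in its branch set. The linkage and the grid minor survive. The linkage provided by the induction hypothesis expands to one in the original graph that avoids the same branch set.
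\end{proof}

Two pairs of integers \emph{cross} if they have the form $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$. A \emph{router} is a subgraph~$\Gamma_0$ with distinct vertices $z_1,\dots,z_n$, its \emph{ports}, such that for every set of disjoint non-crossing pairs $\{i,j\}$ there are disjoint paths in~$\Gamma_0$ joining the corresponding ports. A system of \emph{hairs} consists of disjoint paths $R_1,\dots,R_n$ such that $R_i$ ends in~$z_i$ and has no other vertex in~$\Gamma_0$. Put $h\coloneqq2(k+1)^g$. The point of the next lemma is that $h$ does not depend on~$n$.

\begin{lemma}\label{lem:hairs}
Let $P$ be a linkage with at most $k$ paths that is disjoint from a router~$\Gamma_0$, and fix a system of hairs. Then some linkage equivalent to~$P$ is contained in the union of~$\Gamma_0$, at most $h$ hairs, and at most $h$ subpaths of~$P$ that meet no other hair.
\end{lemma}
\begin{proof}
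Replace $\Gamma_0$ by a complete graph on the ports, whose edges we call \emph{chords}. Consider the linkages equivalent to~$P$ whose chords do not cross and in which each path has the form
\[
\text{segment, tail, chord, tail, segment, \dots, segment}\;.
\]
Here a segment is a subpath of~$P$, and a tail is a final subpath of a hair, traversed in either direction. The linkage~$P$ is one of them. Choose such a linkage~$L$ that minimizes the total number of vertices and edges in segments and, subject to this, the sum of $|i-j|$ over its chords $z_iz_j$.

We first show that fewer than $g$ chords pass over any half-integer~$\xi$. Suppose that $j\ge g$ chords do. They are nested, and no other chord encloses one of their ends. Form an auxiliary graph from~$L$ by replacing these chords, in their order, by the rows of a $j\times j$ grid, and suppressing all vertices of degree two outside the grid. Its only vertices are the grid vertices and the ends of~$L$. By Theorem~\ref{thm:irrelevant}, it has an equivalent linkage that misses a grid vertex. Inside the grid, this linkage joins some of the $2j$ row ends in non-crossing pairs. Fewer than $j$ of these pairs join the left side to the right side, because one column has an unused vertex. Use these pairs as chords in place of the $j$ old ones, and drop the parts of~$L$ that are no longer used. The old chords contributed the sum of the distances of all their $2j$ ends from~$\xi$, and the new ones contribute strictly less. This contradicts the choice of~$L$.

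An \emph{object} is a chord of~$L$, or a port outside~$L$ whose hair meets a segment. In the second case, we locate the object on~$L$ at the last vertex of the hair that lies on a segment. The \emph{parent} of an object is the innermost chord of~$L$ that strictly encloses it, or a common root if there is no such chord. Suppose that two objects with the same parent are located on the same path of~$L$. Follow this path up to the first object and go to its port. For a chord, this is the port reached first; otherwise we use the tail from the location of the object. In the same way, follow the path backwards from its other end to a port of the second object. Join the two ports by a chord and delete the old part of the path between them. The new chord crosses no remaining chord, since the objects have the same parent. At least one vertex or edge of a segment has been deleted, which is again a contradiction.

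So each parent has at most $k$ children, and there are at most $k+\dots+k^g\le(k+1)^g$ objects. Hence $L$ has at most $h$ segments, and at most $h$ hairs meet a segment. It remains to realize the chords in~$\Gamma_0$.
\end{proof}

We can now prove a weighted counterpart of the irrelevant vertex theorem.

\begin{theorem}\label{thm:reroute}
For every $k$ there is $N=N(k)$ with the following property. Let $B_1,\dots,B_N$ and $J_1,\dots,J_N$ be two families of connected subgraphs of a graph~$\Gamma$, the members of each family being disjoint. Assume that for each~$i$ there are $N$ disjoint paths of which the $j$-th goes from $J_i$ to~$B_j$. Let $\nu\ge0$ be a weight on the vertices that has total~$1$ on each~$B_j$ and vanishes elsewhere. Then every linkage with at most $k$ paths is equivalent to a linkage of weight at most $N-1$.
\end{theorem}
\begin{proof}
Let $n\coloneqq200h$ and $t\coloneqq n(n+2)$, and choose $N\ge10n^2$ with $\lfloor N/6\rfloor\ge\theta(gt)$. Consider a separation of order $s<\lfloor N/6\rfloor$. Some $J_i$ avoids the separator. For at least $N-2s$ indices~$j$, so do $B_j$ and the path from $J_i$ to~$B_j$. Thus one side has weight at most~$2s$. Three such sides have total weight less than~$N$, so putting such a side first defines a tangle~$\cT$ of order $\lfloor N/6\rfloor$.

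Take the model of the $gt\times gt$ grid given by Theorem~\ref{thm:grid} and divide it into a $g\times g$ array of $t\times t$ subgrids. By Lemma~\ref{lem:branch}, some linkage~$P$ equivalent to the given one avoids the model~$\Gamma_1$ of one of these subgrids. We may assume that $P$ has weight greater than $N-1$. Each vertex has weight at most~$1$, so by cutting greedily we find $n$ disjoint subpaths $P_1,\dots,P_n$ of~$P$, each of weight at least $N/(2n)>2n$. Let $W$ contain one vertex from each~$P_i$.

There are $n$ disjoint paths from $W$ to distinct rows of~$\Gamma_1$. To see this, fix $n$ vertices in distinct rows of~$\Gamma_1$. If they cannot be linked to~$W$, then Menger's theorem gives a separation $(A,A')$ of order less than~$n$ with $W$ in~$A$ and the fixed vertices in~$A'$. One of the corresponding rows of the large model avoids the separator and hence lies in~$A'$. Therefore $(A,A')\in\cT$, and $A$ has weight less than~$2n$. But then each $P_i$ meets the separator, which is impossible.

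Choose such paths $Q_1,\dots,Q_n$ with as few edges as possible. They meet only the $n$ rows of~$\Gamma_1$ in which they end. Let $\Gamma_0$ be the part of~$\Gamma_1$ formed by $n$ consecutive rows that they do not meet. Any set of fewer than $n/2$ vertices misses some~$Q_i$ together with the row in which it ends, and it misses a column of~$\Gamma_1$. Hence $\Gamma_1\cup Q_1\cup\dots\cup Q_n$ contains $n/2$ disjoint paths from $W$ to~$\Gamma_0$ that meet $\Gamma_0$ only in their last vertices. They enter the first or the last row of~$\Gamma_0$ along column edges, so $n/4$ of them enter the same row, in distinct columns. With their last vertices as ports, ordered by column, $\Gamma_0$ is a router: nested pairs are joined through successive rows. The $n/4$ paths are its hairs.

Discard the hairs of weight greater than $N/(20h)$. At least $n/4-20h=30h$ hairs remain, and we apply Lemma~\ref{lem:hairs} to them. At least $29h$ vertices of~$W$ lie on none of the at most $h$ subpaths of~$P$ given by that lemma. If the path~$P_i$ of such a vertex meets one of the subpaths, then it contains one of their at most $2h$ ends. So at least $27h\ge n/8$ of the paths~$P_i$ avoid all these subpaths. They have total weight at least $N/16$ and avoid~$\Gamma_0$, while the hairs used have total weight at most $N/20$. The new linkage thus misses a weight of at least $N/80\ge1$.
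\end{proof}

\section{The optimum linkage}\label{sec:opt}

We now fix a feasible instance of CL with at most $k$ paths that has a unique optimum linkage~$P$. We call a quantity \emph{bounded} if it is at most a function of~$k$. With $N$ from Theorem~\ref{thm:reroute}, we use the constants
\begin{gather*}
K\coloneqq3N+k\;,\qquad m\coloneqq12K+3\;,\qquad \Lambda\coloneqq350m^3\;,\qquad \gamma\coloneqq48\Lambda^2\;,\\
\sigma\coloneqq\gamma^{2K+m}\;,\qquad \beta\coloneqq20K^2\sigma\;,\qquad b\coloneqq2K\beta\;.
\end{gather*}

Let $\cM$ be the set of clusters that $P$ visits at least twice. If $P$ visits a cluster~$C$ exactly once, then $P[C]$ is a path in~$T$, because replacing it by the path in~$T$ with the same ends does not increase the cost. We define the \emph{mass} of a vertex~$v$ of~$P$ by
\[
\mu(v)\coloneqq\sum_{e\in\delta_P(\{v\})}\Big(\ell(e)+\sum_{C\in\cM\colon v\in C,\ e\in\delta(C)}p_C\Big)\;,
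\]
and the mass of a subgraph as the total mass of its vertices. A subpath of mass less than~$1$ lies in~$T$.

For $r>0$, we partition $V(P)$ into subpaths called the \emph{pieces at scale~$r$}. We walk along each path of~$P$ and close a piece as soon as its mass reaches~$\beta r$ or the path ends. All but at most $k$ pieces have mass at least~$\beta r$, and each piece without its last vertex has mass less than~$\beta r$. A \emph{$q$-fan} from a subpath~$J$ of~$P$ is a linkage of $q$ paths that start in~$J$ and end in distinct pieces. The paths of a fan may intersect~$P$ arbitrarily.

A fan should not be penalized for visiting clusters that contain all of its starting points. A \emph{chain}~$\cA$ is either empty or the set of all clusters containing a given non-singleton cluster. The clustered graph~$\cG_\cA$ has the clusters $\cC\setminus\cA$, with their old penalties, and the lengths
\[
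\ell_\cA(e)\coloneqq\ell(e)+\sum_{C\in\cA\colon e\in\delta(C)}p_C\;.
\]
Edges inside the remaining clusters keep their lengths, so this is indeed a clustered graph. We denote its cost function by~$\varphi_\cA$. If a subpath~$I$ of~$P$ does not lie in~$T$, then the clusters containing $V(I)$ form a chain $\cA(I)\subseteq\cM$.

The following lemma is our only application of Theorem~\ref{thm:reroute}. It needs some care because a cheap fan may pass through clusters in which $P$ would have to pay a large penalty for an additional visit.

\begin{lemma}\label{lem:key}
Let $r>0$ and let $\cA$ be a chain. There are no disjoint subpaths $J_1,\dots,J_K$ of~$P$ with $K$-fans $H_i$ from~$J_i$ that all end in the same $K$ pieces at scale~$r$ and satisfy $\varphi_\cA(H_i)\le\sigma r$.
\end{lemma}
\begin{proof}
Suppose that they exist. As blocks, take the maximal clusters of~$\cG_\cA$ that are visited at most once by each~$H_i$. Then $p^\circ\le K\sigma r$, and Lemma~\ref{lem:contract} applied to~$\cG_\cA$ gives
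\begin{equation}\label{eq:wH}
\sum_{i=1}^Kw(H_i)\le4K^2\sigma r<\beta r/4\;.
\end{equation}
Here $w(e)$ is $\ell(e)$ plus the penalties of all clusters $C\in\cC$ with $e\in\delta(C)$ that are not contained in a block.

We attach vertices outside~$P$ to~$P$ as follows. Scan the edges of~$T$ that lie inside a cluster, by increasing size of the smallest cluster containing them. Select an edge unless this would connect two vertices of~$P$ by selected edges. Let $D$ be the forest on~$V$ formed by $P$ and the selected edges. For every cluster~$C$, the edges of $T[C]$ are scanned before any edge of~$\delta(C)$. Hence $D[C]$ is connected if $C$ avoids~$P$, and otherwise each component of $D[C]$ contains exactly one component of~$P[C]$.

A \emph{node} is a component of $D[C]$ for a block~$C$. Let $\Gamma$ be the graph on the nodes whose edges are the edges of $P\cup H_1\cup\dots\cup H_K$ between distinct nodes. The image of~$P$ in~$\Gamma$ is a linkage. Distinct paths of one fan~$H_i$ use distinct blocks, so their images are disjoint.

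Among the $K$ end pieces, list those of mass at least~$\beta r$ in their order along the paths of~$P$, and keep every third one. The kept pieces have disjoint images. Otherwise, two listed pieces between them would lie in a single block, and $H_1$ would visit this block twice. For the same reason, keeping every second~$J_i$ in the order along~$P$ gives disjoint images. We obtain $N$ pieces and $N$ subpaths whose images satisfy the assumption of Theorem~\ref{thm:reroute}. On the image of each of these pieces, let $\nu$ be the mass that the piece has in each node, normalized to total~$1$. The theorem gives an equivalent linkage in~$\Gamma$ such that the set~$O$ of vertices of~$P$ in unused nodes has mass $\mu(O)\ge\beta r$. Expand it to a linkage~$P'$ equivalent to~$P$ by traversing each node along a path in~$D$.

For a cluster $C\in\cC$, let $o_C$ be the number of edges of $\delta_P(C)$ whose end in~$C$ belongs to~$O$. Let $a_C\coloneqq0$ if $C$ is contained in a block, and otherwise let $a_C$ be the number of edges of $\bigcup_iH_i$ in~$\delta(C)$. We claim that
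\[
\kappa_C(P')\le\max\{1,\ \kappa_C(P)+a_C/2-o_C/2\}\;.
\]
If $C$ is not contained in a block, then it is a union of nodes, and the claim follows from~\eqref{eq:visits}. If $C$ is contained in a block, then each component of $D[C]$ is a subtree of a node, so $P'$ meets it in at most one path. At least $o_C/2$ of these components lie in unused nodes, which proves the claim.

The penalty paid for~$C$ therefore increases by at most $p_Ca_C/2$. For $C\in\cM$ we have $o_C/4\le\kappa_C(P)/2\le\kappa_C(P)-1$, so it increases by at most $p_C(a_C/2-o_C/4)$. Moreover, $P'$ uses no edge of~$P$ incident with~$O$, and each of its edges outside $P\cup\bigcup_iH_i$ has length zero. Altogether,
\[
\varphi(P')\le\varphi(P)+\sum_{i=1}^Kw(H_i)-\mu(O)/4<\varphi(P)
\]
by~\eqref{eq:wH}, contradicting the optimality of~$P$.
\end{proof}

\section{Regions}\label{sec:regions}

In this section, we construct a polynomial family of vertex sets without knowing~$P$, and we show that it suffices to take $P$ apart scale by scale.

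For vertex sets $A,B$ in a clustered graph and $R>0$, let $\Phi_R(A,B)$ be the maximum of $R|x|-\varphi(x)$ over all flows~$x$ on paths from $A$ to~$B$. By linear programming duality,
\begin{equation}\label{eq:dual}
\begin{aligned}
\Phi_R(A,B)=\min~&\textstyle\sum_Cy_C\\
\text{s.t.}~&\textstyle\ell(Q)+\sum_Cy_C\kappa_C(Q)\ge R&&\text{for all paths $Q$ from $A$ to $B$,}\\
&0\le y_C\le p_C&&\text{for all clusters $C$.}
\end{aligned}
\end{equation}
Separating the path constraints is a shortest path problem in which $y_C$ is paid for starting in or entering~$C$. So \eqref{eq:dual} can be solved in polynomial time. The next lemma rounds a flow while keeping the last vertices of a given linkage.

\begin{lemma}\label{lem:round}
Let $F$ be a linkage of $q<m$ paths from $A$ to~$B$ with $\varphi(F)\le R$, and let $B_0$ be the set of its last vertices. If $\Phi_R(A,B)>(q+\frac18)R$, then for some $v\in B\setminus B_0$ there is a linkage of $q+1$ paths from $A$ to $B_0\cup\{v\}$ of cost at most~$\Lambda R$.
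\end{lemma}
\begin{proof}
Scaling down an optimum flow gives a flow~$x$ with $|x|=q+\frac18$ and $\varphi(x)\le R|x|\le mR$. Let $\alpha\coloneqq1/(8m)$. As blocks, take the maximal clusters~$C$ with $\kappa_C(F)\le1$ and $\kappa_C(x)\le1+\alpha$. Then $p^\circ\le\varphi(F)+\varphi(x)/\alpha\le9m^2R$, so $w(F)$ and $w(x)$ are at most $20m^2R$.

After contracting the blocks, $x/(1+\alpha)$ is a network flow that respects unit vertex capacities and has a value between $q+\alpha/2$ and $q+1$. It is a convex combination of integral flows of values $q$ and $q+1$, in which the latter have total coefficient at least~$\alpha/2$. Hence there is a linkage~$\bar H$ of $q+1$ paths, from blocks meeting~$A$ to blocks meeting~$B$, with $w(\bar H)\le2w(x)/\alpha\le320m^3R$. Augment the image of~$F$ once within its union with~$\bar H$. This gives $q+1$ disjoint paths that end in the blocks of~$B_0$ and in one further block meeting~$B$. By Lemma~\ref{lem:contract}, they expand to a linkage of cost at most $(20m^2+320m^3+9m^3)R\le\Lambda R$.
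\end{proof}

We use the \emph{scales} $1,\sigma,\sigma^2,\dots$, up to the first one that exceeds the upper bound $2\ell(E)+|E|\sum_{|C|>1}p_C$ on~$\mu(P)$. Their number is polynomial in the input size.

The family~$\cU$ consists of~$V$ and the following sets. Choose a scale~$r$, a chain~$\cA$, and vertex sets $S$ and~$B$ with $|S|\le4K$ and $q\coloneqq|B|<2K$. Put $R\coloneqq24\gamma^qr$ and $R'\coloneqq2\Lambda R$. Working in~$\cG_\cA$, compute
\[
B^*\coloneqq B\cup\big\{v\in V\mid\Phi_{R'}(S,B\cup\{v\})\le(q+\tfrac18)R'\big\}
\]
and one optimum solution~$y$ of~\eqref{eq:dual} for $\Phi_R(S,B^*)$. With sums over the clusters of~$\cG_\cA$, put
\[
y(v)\coloneqq\sum_{C\ni v}y_C\;,\qquad
\lambda(e)\coloneqq\ell_\cA(e)+\frac12\sum_{C\colon e\in\delta(C)}y_C\;,\qquad
\pi(v)\coloneqq\min_{s\in S}\big(\tfrac12y(s)+\operatorname{dist}_\lambda(s,v)\big)\;.
\]
Add all sets $U_\tau\coloneqq\{v\mid\pi(v)\le\tau\}$ with $\tau\in\mathbb{R}$ to~$\cU$. For fixed~$k$, the family~$\cU$ has polynomial size and can be computed in polynomial time.

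A set~$U$ \emph{splits} a cluster if the cluster has vertices both in~$U$ and outside~$U$. We call $U\in\cU$ a \emph{region at scale~$r$} if the following holds.
\begin{itemize}
\item[(R1)] $P[U]$ has at most $b$ components, and at most $b$ of the clusters split by~$U$ are inclusion-minimal with this property.
\item[(R2)] There is a union~$W$ of at most $2K$ pieces at scale~$r$ with $U\cap V(P)\subseteq W$ such that, for every chain~$\cA'$, every linkage~$H$ from $U$ to $V(P)\setminus W$ with $\varphi_{\cA'}(H)\le r$ has fewer than $m$ paths.
\end{itemize}
At the largest scale, each path of~$P$ is a single piece, so $V$ is a region. We next show that a subpath without a large cheap fan lies in a region, apart from a few paths in~$T$.

\begin{lemma}\label{lem:cut}
Let $r$ be a scale, let $I$ be a subpath of~$P$ with $\mu(I)\le r$ that does not lie in~$T$, and let $\cA\coloneqq\cA(I)$. Let $J$ be a subpath of~$I$ that has no $2K$-fan of $\varphi_\cA$-cost at most $\gamma^{2K}r$. Then there is a region~$U$ at scale~$r$ such that $V(J)\setminus U$ is covered by fewer than $2K$ subpaths of~$J$ that lie in~$T$.
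\end{lemma}
\begin{proof}
Unless stated otherwise, clusters and costs refer to~$\cG_\cA$. Let $q\le2K$ be maximal such that $J$ has a $q$-fan~$F$ of cost at most $r_q\coloneqq\gamma^qr$. Then $q<2K$. Let $B$ be the set of last vertices of~$F$, and let $W$ be the union of the pieces containing them.

We first shorten~$F$. The maximal clusters that are not in~$\cM$ and are visited at most once by~$F$ partition~$V$; take them as blocks. Let $X_i$ be the last block on the $i$-th path of~$F$ that meets~$J$. Replace the part of this path up to its last vertex in~$X_i$ by a path in $T[X_i]$ that starts in~$J$. The resulting fan~$F'$ has the same last vertices and cost at most~$r_q$. The only blocks that meet both $J$ and~$F'$ are $X_1,\dots,X_q$. Each $J[X_i]$ is a path in~$T$, so $J-\bigcup_iX_i$ has at most $q+1$ components. Let $S$ consist of the first vertices of~$F'$ and one vertex from each of these components.

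Take $R$, $R'$, $B^*$, $y$, $\lambda$ and~$\pi$ from the construction of~$\cU$ for $(r,\cA,S,B)$. We claim that
\begin{equation}\label{eq:price}
V(P)\setminus W\subseteq B^*\qquad\text{and}\qquad\sum_Cy_C\le(q+\tfrac18)R\le2KR\;.
\end{equation}
If some $v\in V(P)\setminus W$ were not in~$B^*$, then Lemma~\ref{lem:round} would give a $(q+1)$-fan from~$J$ of cost at most $\Lambda R'=\gamma^{q+1}r$, contrary to the choice of~$q$. If $\Phi_R(S,B^*)>(q+\frac18)R$, then the same lemma would give a vertex $v\in B^*\setminus B$ and $q+1$ disjoint paths from $S$ to $B\cup\{v\}$ of cost at most $\Lambda R=R'/2$. This would imply $\Phi_{R'}(S,B\cup\{v\})\ge(q+\frac12)R'$, contrary to $v\in B^*$. This proves~\eqref{eq:price}.

\emph{The values of~$\pi$.} For a path~$Q$ from $s$ to~$v$, equation~\eqref{eq:visits} gives
\[
\|Q\|\coloneqq\ell_\cA(Q)+\sum_Cy_C\kappa_C(Q)=\tfrac12y(s)+\lambda(Q)+\tfrac12y(v)\;.
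\]
As $\|Q\|\ge y(v)$, the value $\pi(v)$ lies between $\frac12\min\|Q\|$ and $\min\|Q\|$, where the minimum is over all paths from $S$ to~$v$. In particular, $\pi\ge R/2$ on $V(P)\setminus W$.

Each path~$Q$ of~$F'$ satisfies $\|Q\|\ge R$. Summing up and using $y\le p$, we find that the clusters visited by~$F'$ have total $y$-value at least $qR-r_q$. By~\eqref{eq:price}, the other clusters have total $y$-value at most $R/8+r_q$. Now let $J'$ be a component of $J-\bigcup_iX_i$. We bound $\|J'\|$ in three parts.
\begin{itemize}
\item We have $\ell_\cA(J')=\ell(J')$. A cluster $C\in\cM\setminus\cA$ does not contain~$I$, so $\kappa_C(J')\le|\delta_I(C)|$. Hence the length and these clusters contribute at most $\mu(I)\le r_q$ together. Every other cluster is visited at most once by~$J'$.
\item Among the other clusters, those visited at least twice by~$F$ contribute at most $\varphi_\cA(F)\le r_q$.
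\item Each remaining cluster that meets~$J'$ lies in a block that meets~$J$ and differs from all~$X_i$. It is thus not visited by~$F'$, and these clusters contribute at most $R/8+r_q$.
\end{itemize}
So $\|J'\|\le R/8+3r_q=R/4$. Since $J'$ contains a vertex of~$S$, we obtain $\pi\le R/4$ on~$J'$. For every $\tau\in[R/4,R/3]$, the set $U_\tau$ therefore contains $V(J)\setminus\bigcup_iX_i$ and satisfies $U_\tau\cap V(P)\subseteq W$.

\emph{Property (R2).} Let $\tau\le R/3$, and let $H$ be a linkage from $U_\tau$ to $V(P)\setminus W$ with $\varphi_{\cA'}(H)\le r$. Each of its paths has $\lambda$-length at least~$R/6$. The members of $\cA\setminus\cA'$ that $H$ visits exactly once are nested, so they are all visited by the same path. Delete this path, if it exists. By~\eqref{eq:visits}, the remaining paths have total $\lambda$-length at most
\[
\ell_{\cA'}(H)+\sum_{C\in\cA\setminus\cA'}4p_C(\kappa_C(H)-1)^+
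+\sum_{C\in\cC\setminus(\cA\cup\cA')}\big(y_C+p_C(\kappa_C(H)-1)^+\big)\;,
\]
which is at most $4r+2KR\le(12K+1)R/6$. Hence $H$ has at most $12K+2<m$ paths.

\emph{Property (R1).} Choose $\tau$ uniformly at random in $[R/4,R/3]$. An edge~$e$ belongs to $\delta(U_\tau)$ with probability at most $12\lambda(e)/R$. Every edge of $\delta_P(U_\tau)$ is incident with~$W$. Apart from at most $6K$ exceptions, the edges of~$P$ incident with~$W$ lie inside a piece of~$W$ without its last vertex. These edges have total $\lambda$-length at most $2K\beta r+2KR$: their lengths and the members of~$\cM$, including those of~$\cA$, are accounted for by the mass, and every other cluster has $|\delta_P(C)|\le2$. The expected size of $\delta_P(U_\tau)$ is thus at most $K\beta+30K$.

Next consider the clusters on which $\pi$ is finite; no other cluster is split. For $v\in C$, let $a_C(v)$ be half the total $y$-value of the clusters~$C'$ with $v\in C'\subseteq C$, and define
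\[
\Pi_C\coloneqq\bigcup_{v\in C}\,[\pi(v)-a_C(v),\ \pi(v)+a_C(v)]\;.
\]
We show by induction that $\Pi_C$ is an interval. If $C$ is not a singleton, its maximal proper subclusters partition it. If an edge $uv$ of $T[C]$ joins two of them, $C_1\ni u$ and $C_2\ni v$, then $|\pi(u)-\pi(v)|\le\lambda(uv)=a_{C_1}(u)+a_{C_2}(v)$, so $\Pi_{C_1}$ and $\Pi_{C_2}$ intersect. As $T[C]$ is connected, the union of the intervals of these subclusters is an interval, and $\Pi_C$ arises from it by adding $y_C/2$ on each side. Let $\Pi'_C$ be the added part, with $\Pi'_C\coloneqq\Pi_C$ for singletons. It has measure~$y_C$.

If $U_\tau$ splits~$C$, then $\tau\in\Pi_C$, and hence $\tau\in\Pi'_{C'}$ for some cluster $C'\subseteq C$. Minimal split clusters are disjoint, so their expected number is at most $12\sum_Cy_C/R\le24K$. The chain~$\cA$ contains at most one further minimal split cluster of~$\cG$. Since $P[U_\tau]$ has at most $k+|\delta_P(U_\tau)|$ components and $K\beta+54K+k+1\le b$, some value of~$\tau$ satisfies~(R1).
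\end{proof}

Combining this with Lemma~\ref{lem:key} gives the recursive structure that the algorithm needs.

\begin{lemma}\label{lem:cover}
There is a constant $a=a(k)$ such that, for every region~$U$, the linkage $P[U]$ is contained in the union of at most $a$ subgraphs of~$P$, each of which is an edge, a path in~$T$, or $P[U']$ for a region~$U'$ at the next smaller scale.
\end{lemma}
\begin{proof}
Let $\sigma r$ be the scale of~$U$, and let $W$ be given by~(R2). The linkage $P[U]$ has at most $b$ components and, apart from at most $2K$ vertices, mass at most $2K\beta\sigma r$. By deleting a bounded number of edges, we can thus cut it into single vertices and subpaths of mass at most~$r$. It suffices to cover one such subpath~$I$ that does not lie in~$T$. Its existence implies $r\ge1$, so $r$ is a scale. From now on, pieces refer to the scale~$r$, and clusters and costs refer to~$\cG_{\cA(I)}$.

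Call a subpath of~$I$ \emph{rich} if it has a $2K$-fan of cost at most $\gamma^{2K}r$. We show that the number of disjoint rich subpaths is bounded. Repeatedly removing a shortest rich initial subpath then cuts~$I$ into a bounded number of single vertices and subpaths that are not rich, and Lemma~\ref{lem:cut} completes the proof.

Call a piece \emph{inner} if it meets~$W$, and \emph{outer} otherwise. There are at most $2K\sigma+4K+k$ inner pieces. Let $q\le m$ be maximal such that $I$ has a $q$-fan~$F$ to outer pieces of cost at most $s\coloneqq\gamma^{2K+q}r$. By~(R2) we have $q<m$, and hence $\gamma s\le\sigma r$. Let $\cB$ consist of the inner pieces and the end pieces of~$F$. We claim that every rich subpath~$J$ has a $K$-fan of cost at most~$\sigma r$ that ends in pieces of~$\cB$.

This is clear if $K$ paths of its $2K$-fan end in inner pieces. Otherwise, $J$ has a $K$-fan~$H$ to outer pieces of cost at most~$s$. As blocks, take the maximal clusters visited at most once by each of $F$ and~$H$, and contract them. Then $p^\circ\le2s$. By Lemma~\ref{lem:contract}, every linkage with at most $m$ paths in the image of $F\cup H$ expands to a linkage of cost at most $(12+2m)s\le\gamma s$. Add to this image a new vertex for each end piece of $F$ or~$H$, and extend each path of $F$ and~$H$ by an edge to the new vertex of its end piece.

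By the choice of~$q$, there are no $q+1$ disjoint paths from the first blocks of $F$ and~$H$ to the new vertices. By Menger's theorem, a set~$Z$ of $q$ vertices meets all such paths, and it has exactly one vertex on each extended path of~$F$. Follow each extended path of~$H$ to its first vertex in~$Z$, and continue from there along~$F$. A part of~$H$ before~$Z$ cannot meet a part of~$F$ after~$Z$, as this would give a path avoiding~$Z$. So we obtain $K$ disjoint paths, and expanding them proves the claim.

If there were more than $(K-1)\binom{|\cB|}{K}$ disjoint rich subpaths, then $K$ of them would have such fans with the same end pieces. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\section{Main complexity results}\label{sec:main}

It remains to recognize $P[U]$ among the linkages in a region~$U$. For a linkage~$X$ in~$G[U]$, define
\[
\varphi_U(X)\coloneqq\ell(X)+\sum_{C\subseteq U}p_C(\kappa_C(X)-1)^++\frac12\sum_{C\not\subseteq U}p_C|\delta_X(C)|\;.
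\]

\begin{lemma}\label{lem:local}
For every region~$U$, there is a set $Z\subseteq U\cap V(P)$ with $|Z|\le b$ such that $P[U]$ is the unique minimizer of~$\varphi_U$ among the linkages in~$G[U]$ that are equivalent to~$P[U]$ and contain~$Z$.
\end{lemma}
\begin{proof}
For each minimal split cluster, consider the smallest cluster that contains it and meets $U\cap V(P)$. If there is such a cluster, put one of its vertices in $U\cap V(P)$ into~$Z$. Then $Z$ meets every cluster $C\not\subseteq U$ that meets $U\cap V(P)$.

Let $X\ne P[U]$ be a linkage as in the statement. Replacing $P[U]$ by~$X$ turns $P$ into an equivalent linkage $P'\ne P$. For $C\subseteq U$, we have $\kappa_C(P')=\kappa_C(X)$. If $C\not\subseteq U$ is visited by~$P$, then it is also visited by~$P'$. The penalty paid for any cluster $C\not\subseteq U$ hence increases by at most
\[
p_C\big(\kappa_C(P')-\kappa_C(P)\big)=\tfrac12p_C\big(|\delta_X(C)|-|\delta_{P[U]}(C)|\big)\;.
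\]
It follows that $0<\varphi(P')-\varphi(P)\le\varphi_U(X)-\varphi_U(P[U])$.
\end{proof}

\begin{theorem}\label{thm:grove}
For every fixed number of terminals, MCG can be solved in deterministic polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cl}, it suffices to solve CL for a fixed number of paths when distinct equivalent linkages have distinct costs. Compute~$\cU$. We keep a table with one entry for each choice of $U\in\cU$, a pattern with at most $b$ pairs, and a set~$Z$ of at most $b$ vertices. An entry is initially empty. Later it stores a linkage in~$G[U]$ that has this pattern and contains~$Z$.

The algorithm performs one round for each scale. In a round, it forms every union~$Y$ of at most $a$ subgraphs, each of which is an edge, a path in~$T$, or a linkage stored at the beginning of the round. For each $U\in\cU$ such that $Y[U]$ is a linkage, it stores $Y[U]$ in every matching entry that is empty or holds a linkage with a larger value of~$\varphi_U$. In the end, it returns the entry for~$V$, the given pattern and $Z=\emptyset$. If this entry is empty, it reports infeasibility. The size of the table, the number of unions per round and the number of rounds are polynomial.

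Only linkages with the given pattern can be returned. Assume that the instance is feasible, with optimum~$P$. We claim that after round~$j$, for each region~$U$ at the $j$-th smallest scale, the entry described in Lemma~\ref{lem:local} stores~$P[U]$. By Lemma~\ref{lem:cover} and induction, round~$j$ forms a union~$Y$ with $P[U]\subseteq Y\subseteq P$. Then $Y[U]=P[U]$. By Lemma~\ref{lem:local}, this linkage is stored and never replaced. Since $V$ is a region at the largest scale and $\varphi_V=\varphi$, the algorithm returns~$P$.
\end{proof}

Together with Lemma~\ref{lem:bmst}, this answers the question of~\cite{bhh}.

\begin{theorem}\label{thm:bmst}
For every fixed number of edges controlled by the follower, BMST can be solved in deterministic polynomial time.
\end{theorem}

\begin{remark}
We only used that the follower's response is determined by the partition of the ends of his edges. Theorem~\ref{thm:bmst} therefore also holds when he minimizes $\max_{e\in Y}d(e)$, in the optimistic and in the pessimistic setting. If he minimizes $\max_{e\in X\cup Y}d(e)$, we additionally enumerate an edge of~$X$ with largest $d$-value, delete the leader's edges with larger values, and force the chosen edge into the grove by making it sufficiently cheap. All these variants are NP-hard when $|E^f|$ is not fixed~\cite{bhh}.
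\end{remark}

The dependence of the exponent on~$|E^f|$ cannot be avoided. This follows by combining known results.

\begin{corollary}
BMST is W[1]-hard in the parameter $k=|E^f|$. Under the Exponential Time Hypothesis, it cannot be solved in time $f(k)L^{o(k)}$ for any computable function~$f$, where $L$ is the input size.
\end{corollary}
\begin{proof}
Both statements hold for the problem of connecting $k$ terminal pairs in an undirected graph by disjoint paths each of which is a shortest path~\cite{lochet,bnrz}. Such paths exist if and only if the minimum total length of disjoint connecting paths equals the sum of the $k$ distances. The polynomial reduction in~\cite[Section~4]{bhh} obtains this minimum from an instance of BMST with $2k$ follower's edges.
\end{proof}

\section{Matroids}\label{sec:matroid}

The \emph{bilevel minimum matroid basis} (BMMB) problem of~\cite{bhh} is defined like BMST, except that $X\cup Y$ has to be a basis of a given matroid~$M$ on~$E$. For $Z\subseteq E$, call a set $X\subseteq E\setminus Z$ \emph{admissible} if $X$ is independent and $X\cup Z$ is spanning. Its \emph{type} is the matroid $(M/X)|Z$. The \emph{table} of $(M,Z)$ lists a cheapest admissible set for each type that occurs. For $Z=E^f$, the admissible sets are the leader's feasible choices, and the follower selects a basis of the type. The table hence solves BMMB.

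A \emph{cycle} of a binary matroid is a disjoint union of circuits, and a \emph{cocycle} is a cycle of the dual. Let $M_1$ and~$M_2$ be binary matroids whose ground sets intersect in~$\Delta$. Their \emph{sum} has the elements outside~$\Delta$, and its cycles are the symmetric differences of cycles of $M_1$ and~$M_2$ that agree on~$\Delta$. Its cocycles arise in the same way. We use Seymour's decomposition theorem~\cite{seymour} in the form due to Dinitz and Kortsarz~\cite{dk}, as stated in~\cite[Section~3]{fgls}. For a regular matroid~$M$, one can compute in polynomial time a tree of matroids, each of which is graphic, cographic, or obtained from the rank-5 regular matroid~$R_{10}$ by deleting elements and adding parallel ones. Only adjacent matroids share elements, and $M$ results from summing along the edges of the tree in any order. In each of these sums, either $|\Delta|\le1$ or $\Delta$ is a three-element circuit of both summands.

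\begin{theorem}\label{thm:regular}
For every fixed~$k$, the table of $(M,Z)$ can be computed in deterministic polynomial time if $M$ is a regular matroid, given by a binary matrix, and $|Z|\le k$. In particular, BMMB on regular matroids is polynomial for every fixed number of follower's elements.
\end{theorem}
\begin{proof}
We first consider the matroids in the tree and their minors. In a graphic matroid, the admissible sets are the groves for the partitions of the ends of~$Z$, together with spanning trees of the components containing no such end. The partition determines the type, so Theorem~\ref{thm:grove} applies. A set~$X$ is admissible for $(M,Z)$ if and only if $E\setminus(X\cup Z)$ is admissible for $(M^*,Z)$, and the two types are dual. Negating the costs thus settles the cographic case. A binary matroid of rank at most~$5$ has at most $31$ parallel classes. Here we keep a cheapest element outside~$Z$ from each class and enumerate.

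Next let $M$ be the sum of $M_1$ and~$M_2$, and let $Z_i$ consist of~$\Delta$ and the elements of~$Z$ in~$M_i$. We show that the tables of $(M_i,Z_i)$ determine that of $(M,Z)$. A set~$X$ is admissible if and only if it contains no non-empty cycle and $E\setminus(X\cup Z)$ contains no non-empty cocycle. Cycles and cocycles of~$M_i$ that avoid~$\Delta$ are cycles and cocycles of~$M$. So the parts $X_1$ and~$X_2$ of an admissible set are admissible.

Conversely, let $X_1$ and~$X_2$ be admissible. The cycles of the type of~$X_i$ are the intersections with~$Z_i$ of the cycles of~$M_i$ contained in $X_i\cup Z_i$, and each arises from exactly one such cycle. Hence $X_1\cup X_2$ contains a non-empty cycle if and only if some subset of~$\Delta$ is a cycle of both types but not of both $M_1$ and~$M_2$. A subset of~$\Delta$ is a cycle of~$M_i$ if and only if it is a cycle of every type in the table, because $M_i|Z_i$ is one of these types. The condition can therefore be read from the tables, and so can the dual condition for cocycles. If $X_1\cup X_2$ is admissible, its type is the sum of the two types.

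To bound the degrees in the tree, we repeatedly remove a leaf~$M_2$ that contains no element of~$Z$. Let $M_1$ be the sum of the other matroids. If $\Delta$ is empty or consists of a loop of~$M_2$, then $M$ is the direct sum of $M_1/\Delta$ and $M_2\setminus\Delta$, and we take a cheapest basis of the latter. Now let $\Delta=\{e_1,e_2,e_3\}$. An admissible set of $(M_2,\Delta)$ spans no element of~$\Delta$, exactly one element~$e_i$, or all of~$\Delta$. Let $c_0$, $c_i$ and~$c_\Delta$ be the respective minimum costs, where $c_0$ is finite and the others may be infinite. We claim that
\begin{equation}\label{eq:triangle}
c_0+c_\Delta=\min_{1\le i<j\le3}(c_i+c_j)\;.
\end{equation}
For $t>0$, let $z_0$, $z_i$ and~$z_\Delta$ be the sums of $t^{c(X)}$ over the respective admissible sets. Give each $e\notin\Delta$ the weight~$t^{c(e)}$, and give $e_i$ a variable weight~$x_i$. The sum over all bases of~$M_2$ of the product of their weights is
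\[
z_\Delta+\sum_iz_i\sum_{j\ne i}x_j+z_0\sum_{i<j}x_ix_j\;.
\]
Take a totally unimodular representation of full row rank in which $e_1$ and~$e_2$ are the first two unit vectors and $e_3$ is their sum. Let $v_1,v_2,v_3\in\mathbb{R}^2$ consist of the first two coordinates of these vectors. By the Cauchy--Binet formula and a Schur complement, the above sum equals $z_0\det(\Sigma+\sum_ix_iv_iv_i^\top)$ for a symmetric $2\times2$ matrix~$\Sigma$ that does not depend on~$x$. Writing $\Sigma=\sum_iu_iv_iv_i^\top$, this becomes $z_0\sum_{i<j}(x_i+u_i)(x_j+u_j)$. Comparing coefficients gives $z_i=z_0u_i$ and $z_0z_\Delta=\sum_{i<j}z_iz_j$. All coefficients are non-negative, so comparing the lowest powers of~$t$ yields~\eqref{eq:triangle}.

Consider the circuit~$\Delta$ with a parallel copy of~$e_i$ of cost $c_i-c_0$ for each finite~$c_i$. By~\eqref{eq:triangle}, this matroid has the same types as $(M_2,\Delta)$, and the same optimum costs up to the constant~$c_0$. It can thus replace~$M_2$. Its sum with~$M_1$ is a copy of~$M_1$ in which $e_i$ has cost $c_i-c_0$, or is deleted if this cost is infinite. If $\Delta=\{e_1\}$ and $e_1$ is not a loop of~$M_2$, the same replacement works with a single copy, and no identity is needed. In every case, the leaf disappears and its neighbor is replaced by a minor.

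In the end, either one matroid remains or every leaf contains an element of~$Z$. The tree then has maximum degree at most~$k$, so each matroid has at most $4k$ elements that are shared or belong to~$Z$. We compute the tables with respect to these elements and combine them from the leaves to a root.
\end{proof}

Some restriction on the matroid is necessary.

\begin{theorem}
BMMB is NP-hard for matroids represented by rational matrices, even if $|E^f|=2$.
\end{theorem}
\begin{proof}
Consider an instance of the subset sum problem with positive integers $a_1,\dots,a_n$ and target~$a_0$. Let $e_i$ be the $i$-th unit vector in~$\mathbb{Q}^n$. The leader controls the vectors $(e_i,0)$ and $(e_i,a_i)$ for $i=1,\dots,n$, each of cost~$1$. The follower controls $f_1\coloneqq(1,\dots,1,a_0)$ and $f_2\coloneqq(0,\dots,0,1)$, with $c(f_1)=2$, $c(f_2)=0$, $d(f_1)=0$ and $d(f_2)=1$. A basis has $n+1$ elements, so the leader pays at most~$n$ if and only if the response is~$\{f_2\}$. This happens exactly if $X$ contains one vector for each~$i$ and spans~$f_1$. The latter means that the chosen numbers~$a_i$ sum to~$a_0$.
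\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that a cheapest spanning forest with prescribed connections between a fixed number of terminals can be found in polynomial time. As a consequence, BMST is polynomial for every fixed number of follower's edges, although it is W[1]-hard in this parameter. The algorithm extends to regular matroids, but not to matroids represented over the rationals unless P$\,=\,$NP.

Our exponent is far from the linear lower bound, and it would be interesting to narrow this gap. The number of scales depends on the encoding length of the costs, and we do not know a strongly polynomial algorithm. Finally, BMMB with a fixed number of follower's elements remains open for binary matroids and, more generally, for matroids represented over a fixed finite field.

\end{document}
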